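\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\PSL}{PSL}

\title[Pair correlation for hyperbolic angles]
{A Short Proof of the Pair Correlation Formula for Hyperbolic Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma<\PSL_2(\R)$ be a lattice and let $\omega\in\bH$. We give a short proof of the theorem of Kelmer and Kontorovich on the pair correlation of the directions in which the orbit $\Gamma\omega$ is seen from $\omega$, including the explicit density and a power saving error term. The proof reduces to counting single orbit points in star-shaped domains, and it improves the exponent.
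\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a lattice $\Gamma$ in $G:=\PSL_2(\R)$ and a point $\omega$ of the hyperbolic plane $\bH$. An observer at $\omega$ records the directions of all points $\gamma\omega$, $\gamma\in\Gamma$, within a large distance. These directions have long been known to equidistribute \cite{Good,Nicholls,RT}. Their pair correlation was first studied for the modular group in \cite{BPPZ,BPZ}. Boca, Popa and Zaharescu \cite{BPZ} conjectured a formula for all $\Gamma$ and $\omega$, and Kelmer and Kontorovich \cite{KK} proved it with a rate. This note gives a simpler proof of their theorem, which we state in their notation.

Let $(t(z),\theta(z))$ be geodesic polar coordinates about $\omega$, so that $t(z)=d(\omega,z)$ and $\theta(z)\in\R/2\pi\Z$, with the convention $\theta(\omega)=0$. For $z\in\bH$ and $g\in G$ put
\[
\|z\|^2:=2\cosh t(z),\qquad \|g\|:=\|g\omega\|,\qquad
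\theta_g:=\theta(g\omega),\qquad \ell(g):=t(g\omega).
\]
Let $V$ be the area of $\Gamma\backslash\bH$. About $\pi Q^2/V$ elements of $\Gamma$ have norm below $Q$, so their angles have mean spacing $2V/Q^2$. For $\xi>0$ one therefore sets
\[
\cN_Q(\xi):=\frac12\#\Big\{(\gamma,\gamma')\in\Gamma^2:\
\gamma\omega\ne\gamma'\omega,\ \ \|\gamma\|,\|\gamma'\|<Q,\ \
|\theta_\gamma-\theta_{\gamma'}|<\frac{2V\xi}{Q^2}\Big\},
\]
where $|\theta|$ is the distance from $\theta$ to $2\pi\Z$. The pair correlation function and its density are
\[
R_2(\xi):=\lim_{Q\to\infty}\frac{V}{\pi Q^2}\,\cN_Q(\xi),
\qquad g_2(\xi):=R_2'(\xi).
\]
Finally, fix a spectral gap $\Theta\in(0,\frac12)$, meaning that the Laplacian on the mean zero functions in $L^2(\Gamma\backslash\bH)$ has spectrum in $[\frac14-\Theta^2,\infty)$. Every lattice has one. We abbreviate
\[
\kappa:=1-2\Theta\in(0,1).
\]

\begin{thm}\label{thm:1}
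For every $\Gamma$ and $\omega$, the limit $R_2(\xi)$ exists and is continuously differentiable for $\xi>0$, and
\begin{equation}\label{eq:g2}
g_2\Big(\frac\xi V\Big)=\frac V{2\pi}\sum_{M\in\Gamma}f_\xi(\ell(M)).
\end{equation}
Here, with $A=\cosh\ell$, $B=\sinh\ell$ and $C=2\sinh(\ell/2)=\sqrt{2A-2}$,
\begin{equation}\label{eq:f}
f_\xi(\ell):=\frac2{\xi^2}\times
\begin{cases}
\ell,& B\le\xi,\\
\ell+\log(1+\xi^2)-2\log\big(A+\sqrt{B^2-\xi^2}\big),& C\le\xi\le B,\\
\ell-\log\big(A+\sqrt{B^2-\xi^2}\big),& \xi\le C.
\end{cases}
\end{equation}
Moreover, for fixed $\xi>0$ and $Q\to\infty$,
\begin{equation}\label{eq:rate}
\cN_Q(\xi)=\frac{\pi Q^2}{V}R_2(\xi)+O_\xi\big(Q^{2-\kappa/7}\log Q\big).
\end{equation}
\end{thm}

\begin{rmk}
The error term in \cite{KK} is $O_\xi(Q^{2-\delta})$ for any $\delta<\kappa/26$, while \eqref{eq:rate} allows any $\delta<\kappa/7$. The one non-elementary input to our proof of Theorem \ref{thm:1} is the spectral decomposition of $L^2(\Gamma\backslash\bH)$, used in Lemma \ref{lem:decay}.
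\end{rmk}

\begin{rmk}
Risager and S\"odergren \cite{RS} extended the method of \cite{KK} to all dimensions, obtaining the same rate as \cite{KK} in the plane. Krishnan \cite{Kr} recently adapted it to roots of quadratic congruences, where he obtains a relative saving of the same strength as \eqref{eq:rate}. Marklof and Vinogradov \cite{MV} gave a different proof of \eqref{eq:g2}, without a rate, through equidistribution of large spheres and convergence of moments; their method yields all local statistics. We do not treat these extensions, nor the variant in \cite{KK,RS} in which the angles are confined to an arc.
\end{rmk}

The proof produces $f_\xi$ as an integral, from which the behavior of $g_2$ at infinity can also be read off. This recovers the second theorem of \cite{KK}, where the exponent is $\kappa/3$.

\begin{thm}\label{thm:2}
As $\xi\to\infty$, we have $g_2(\xi)=1+O\big(\xi^{-\min(2/3,\,\kappa)}\big)$.
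\end{thm}

\subsection{Outline}
As in \cite{BPPZ,KK}, we sort the pairs by $M=\gamma^{-1}\gamma'$. With $K$ the stabilizer of $\omega$ in $G$, this gives
\begin{equation}\label{eq:sumM}
\cN_Q\Big(\frac\xi V\Big)=\frac12\sum_{M\in\Gamma,\ M\notin K}n_M,
\end{equation}
where
\[
n_M:=\#\Big\{\gamma\in\Gamma:\ \|\gamma\|,\|\gamma M\|<Q,\ \
|\theta_\gamma-\theta_{\gamma M}|<\frac{2\xi}{Q^2}\Big\}.
\]
We compare $n_M$ with counts of orbit points in star-shaped domains. For a real function $h$ on $\R/2\pi\Z$, let
\[
S_Q(h):=\{z\in\bH:\|z\|^2<Q^2h(\theta(z))\},\qquad
P_Q(h):=\#\{\gamma\in\Gamma:\gamma\omega\in S_Q(h)\}.
\]
Given $M\in\Gamma$ with $\ell=\ell(M)>0$, write $\varphi=\theta-\theta_M$ and define four functions of $\theta$:
\begin{equation}\label{eq:xy}
y=\frac1{A-B\cos\varphi},\quad x=\frac{B|\sin\varphi|}{A-B\cos\varphi},\quad
a=\min(1,y),\quad b=\min\Big(a,\frac x\xi\Big).
\end{equation}
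In \S\ref{sec:prelim} we solve one triangle to show that $n_M$ is essentially $P_Q(a)-P_Q(b)$.

\begin{prop}\label{prop:star}
The functions $a$ and $b$ have total variation at most $6$. If $Q^2\ge2\xi$ and $\eta:=4\|M\|^4/Q^2$, then
\[
P_Q(a-\eta)-P_Q(b+\eta)-O(1)\ \le\ n_M\ \le\ P_Q(a+\eta)-P_Q(b-\eta)+O(1).
\]
\end{prop}

The area between the two graphs is computed in \S\ref{sec:area}.

\begin{prop}\label{prop:area}
We have $\displaystyle\frac12\int_0^{2\pi}(a-b)\,d\theta=\int_0^\xi f_\zeta(\ell)\,d\zeta$.
\end{prop}

In \S\ref{sec:count} we prove a counting statement in which neither $M$ nor $\xi$ appears. It is of a standard type, and we use the $L^2$ method of Gorodnik and Nevo \cite{GN}.

\begin{prop}\label{prop:count}
Uniformly over continuous $h:\R/2\pi\Z\to[-2,2]$ of total variation at most $6$, as $Q\to\infty$,
\[
P_Q(h)=\frac{Q^2}{2V}\int_0^{2\pi}\max(h,0)\,d\theta+O\big(Q^{2-2\kappa/7}\big).
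\]
\end{prop}

Following \cite{KK}, we cut off \eqref{eq:sumM} at $\|M\|=T$. The bound for the remainder is theirs; \S\ref{sec:error} derives it from the triangle inequality.

\begin{prop}\label{prop:error}
For $Q,T\ge2$, we have
$\displaystyle\cE_{Q,T}:=\sum_{\|M\|\ge T}n_M\ll_\xi\frac{Q^2\log Q}{T^2}$.
\end{prop}

The two theorems are deduced in \S\ref{sec:thm1} and \S\ref{sec:thm2}.

The simplification comes from the order of the steps. In \cite{KK,RS} the subset of $G$ that defines $n_M$ is smoothed as it stands. That requires perturbation estimates for $\|gM\|$ and $\theta_g-\theta_{gM}$, a truncation to make the set well-rounded, and a separate asymptotic analysis of its volume, all with explicit dependence on $M$. Here we pass to the limiting shape first. The smoothing then sees only the variation of $a$ and $b$, which is bounded by an absolute constant because $(x,y)$ moves on a Euclidean circle. The same circle explains the three cases in \eqref{eq:f}.

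\subsection{Notation}
Implied constants may depend on $\Gamma$, $\omega$ and $\Theta$; dependence on $\xi$ is shown by a subscript. The area of $S\subset\bH$ is $|S|$, and the area element is
$dz=\sinh t\,dt\,d\theta=\frac12\,d(\|z\|^2)\,d\theta$.
Haar measure $dg$ is the product of area on $G/K=\bH$ and the probability measure on $K$.

We use two consequences of discreteness. First, any disc of radius $1$ contains $\gamma\omega$ for only $O(1)$ elements $\gamma$, since any two of these satisfy $\ell(\gamma_1^{-1}\gamma_2)\le2$. Second, the unit discs about the points $\gamma\omega$ therefore have bounded overlap, and comparing areas gives
\begin{equation}\label{eq:crude}
\#\{\gamma\in\Gamma:\|\gamma\|^2\le X\}\ll X\qquad(X>0).
\end{equation}

\section{Preliminary Geometry}\label{sec:prelim}

\begin{proof}[Proof of Proposition \ref{prop:star}]
Since $B\cos\varphi=A-1/y$ and $A^2-B^2=1$, we have
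\begin{equation}\label{eq:circle}
x^2=B^2y^2-(Ay-1)^2=2Ay-y^2-1=B^2-(y-A)^2.
\end{equation}
As $|\varphi|$ goes from $0$ to $\pi$, the point $(x,y)$ thus descends a semicircle from height $e^\ell$ to height $e^{-\ell}$. So $\R/2\pi\Z$ splits into two arcs on which $y$ is monotone, and into four arcs on which $x$ is monotone. Hence $a$ has variation at most $2$, the function $\min(1,x/\xi)$ has variation at most $4$, and their minimum $b$ has variation at most $6$.

Now let $\gamma\in\Gamma$ and $z=\gamma^{-1}\omega$. We ignore the $O(1)$ elements $\gamma$ for which $z\in\{\omega,M\omega\}$. The isometry $\gamma^{-1}$ carries the triangle $(\omega,\gamma\omega,\gamma M\omega)$ to $(z,\omega,M\omega)$. The latter therefore has sides
\[
d(z,\omega)=t:=\ell(\gamma),\qquad d(z,M\omega)=t':=\ell(\gamma M),\qquad d(\omega,M\omega)=\ell,
\]
and angle $\alpha:=|\theta_\gamma-\theta_{\gamma M}|$ at $z$. Its angle at $\omega$ is $|\varphi|$, where $\varphi$ and the functions \eqref{eq:xy} are evaluated at $\theta=\theta(z)$. Hyperbolic trigonometry gives the following identities, which also underlie \cite{KK,RS} and remain valid for collinear vertices:
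\begin{align*}
\cosh t'&=A\cosh t-B\sinh t\cos\varphi=y^{-1}\cosh t+Be^{-t}\cos\varphi,\\
\sinh t'\sin\alpha&=B|\sin\varphi|=y^{-1}x,\\
\sinh t'\cos\alpha&=A\sinh t-B\cosh t\cos\varphi=y^{-1}\cosh t-Ae^{-t}.
\end{align*}
The first is the law of cosines at $\omega$, and the second is the law of sines. The third results from substituting the first into the law of cosines at $z$, namely $A=\cosh t\cosh t'-\sinh t\sinh t'\cos\alpha$.

Put $u=\|z\|^2/Q^2$ and $\varepsilon=2\xi/Q^2\le1$. As $\alpha\in[0,\pi]$, the inequality $\alpha<\varepsilon$ is equivalent to $\cos\alpha>\sin\alpha\cot\varepsilon$. So $\gamma$ is counted by $n_M$ exactly when
\begin{equation}\label{eq:conditions}
u<1,\qquad u<y+e_1,\qquad u>\frac x\xi+e_2,
\end{equation}
where
\[
e_1=-\frac{2Bye^{-t}\cos\varphi}{Q^2},\qquad
e_2=\frac{2x(\cot\varepsilon-\varepsilon^{-1})+2Aye^{-t}}{Q^2}.
\]
We have $A,B,x,y\le e^\ell<\|M\|^2$ and $|\cot\varepsilon-\varepsilon^{-1}|\le1$, so $|e_1|,|e_2|<\eta$. The indicator $\chi$ of \eqref{eq:conditions} therefore satisfies
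\[
\one_{\{u<a-\eta\}}-\one_{\{u<b+\eta\}}\ \le\ \chi\ \le\
\one_{\{u<a+\eta\}}-\one_{\{u<b-\eta\}}.
\]
Indeed, the right side is nonnegative because $b\le a$, and it equals $1$ when \eqref{eq:conditions} holds. The left side is positive only if $b+\eta\le u<a-\eta$; then $b<a$, so $b=x/\xi$ and \eqref{eq:conditions} holds. Summing over $\gamma$, or equivalently over $\gamma^{-1}$, finishes the proof.
\end{proof}

\section{Computing the Area}\label{sec:area}

We first merge the three cases of \eqref{eq:f} into one formula. It measures, with respect to $dy/y$, the part of the circle \eqref{eq:circle} that lies in the half-strip $|x|<\xi$, $y\ge1$. Such half-strips are the limiting test sets in \cite{MV}.

\begin{lem}\label{lem:f}
For $\ell\ge0$ and $\xi>0$,
\begin{equation}\label{eq:fint}
f_\xi(\ell)=\frac2{\xi^2}\int_1^\infty\one_{\{0\le 2Ay-y^2-1<\xi^2\}}\,\frac{dy}y.
\end{equation}
In particular $f_\xi(\ell)$ is nonnegative and continuous in $\xi$. If $T^2\ge\xi^2+3$, then
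\begin{equation}\label{eq:ftail}
\sum_{M\in\Gamma,\ \|M\|\ge T}\ \sup_{0<\zeta\le\xi}f_\zeta(\ell(M))\ll T^{-2}.
\end{equation}
\end{lem}

\begin{proof}
For $y\ge1$, the quantity $2Ay-y^2-1=B^2-(y-A)^2$ is nonnegative exactly on $[1,e^\ell]$. If $\xi\ge B$, the integral is therefore $\ell$. If $\xi<B$, we must remove the interval $[y_-,y_+]$, where $y_\pm=A\pm\sqrt{B^2-\xi^2}$. Here $1\le y_+\le e^\ell$ and $y_+y_-=1+\xi^2$, and $y_-\ge1$ if and only if $\xi\ge C$. So the integral is $\ell-\log(y_+/y_-)$ if $\xi\ge C$, and $\ell-\log y_+$ if $\xi\le C$. This agrees with \eqref{eq:f}.

In \eqref{eq:ftail} we have $C^2=\|M\|^2-2\ge\zeta^2$ and $A\ge\frac32$. Hence
\[
f_\zeta(\ell)=\frac2{\zeta^2}\log\frac{A+B}{A+\sqrt{B^2-\zeta^2}}
\le\frac2{\zeta^2}\cdot\frac{B-\sqrt{B^2-\zeta^2}}{A}\le\frac2{AB}\ll\|M\|^{-4},
\]
and we sum dyadically using \eqref{eq:crude}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:area}]
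For $0<\varphi<\pi$ we have $x>0$, and so
\[
a-b=\max\Big(a-\frac x\xi,\,0\Big)=\int_0^\xi\one_{\{x<\zeta a\}}\,\frac{x\,d\zeta}{\zeta^2}.
\]
On this range \eqref{eq:xy} gives $x\,d\varphi=-dy/y$. Since $a-b$ is even in $\varphi$,
\[
\frac12\int_0^{2\pi}(a-b)\,d\theta
=\int_0^\xi\bigg(\int_{e^{-\ell}}^{e^\ell}\one_{\{x<\zeta\min(1,y)\}}\,\frac{dy}y\bigg)\frac{d\zeta}{\zeta^2}.
\]
By \eqref{eq:circle}, the inner condition reads $2A-y-y^{-1}<\zeta^2\min(y,y^{-1})$, which is invariant under $y\mapsto1/y$. The inner integral is thus twice its part over $y\ge1$, and by \eqref{eq:fint} it equals $\zeta^2f_\zeta(\ell)$.
\end{proof}

\section{Relating the Counts to Areas}\label{sec:count}

The spectral gap enters through the classical decay of spherical matrix coefficients. We recall its proof.

\begin{lem}\label{lem:decay}
If $\psi\in L^2(\Gamma\backslash\bH)$ is real with mean zero, then for all $z,w\in\bH$,
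\[
\int_{\Gamma\backslash G}\psi(gz)\psi(gw)\,dg\ll e^{-\kappa d(z,w)/2}\,\|\psi\|_2^2.
\]
\end{lem}

\begin{proof}
By the right invariance of $dg$, we may take $z=\omega$ and then average $w$ over its $K$-orbit. The integral becomes $\langle\psi,\mathcal A_r\psi\rangle$, where $\mathcal A_r$ takes means over circles of radius $r=d(z,w)$. In the spectral decomposition of $L^2(\Gamma\backslash\bH)$, the operator $\mathcal A_r$ multiplies the component with Laplace eigenvalue $s(1-s)$ by the spherical function
\[
\phi_s(r)=\phi_{1-s}(r)=\frac1{2\pi}\int_0^{2\pi}
\big(e^r\cos^2\tfrac\theta2+e^{-r}\sin^2\tfrac\theta2\big)^{-s}\,d\theta;
\]
see \cite[\S1.8 and Chapter 7]{Iw}. On mean zero functions we may take $\kappa/2\le\operatorname{Re}s\le1/2$. For real $s$, the function $s\mapsto\phi_s(r)$ is convex and symmetric about $1/2$. Therefore
$|\phi_s(r)|\le\phi_{\operatorname{Re}s}(r)\le\phi_{\kappa/2}(r)\ll e^{-\kappa r/2}$,
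the last step because $|\cos\frac\theta2|^{-\kappa}$ is integrable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Replacing $h$ by $\max(h,0)$, we may assume $h\ge0$. Put $\rho=Q^{-2\kappa/7}$. Let $D$ be the disc of radius $\rho$ about $\omega$, and let $U$ be the ball of radius $\rho$ about the identity for a fixed Riemannian metric on $G$. For large $Q$, the set $U$ injects into $\Gamma\backslash G$ and has measure $\asymp\rho^3$. For a measurable set $S\subset\{\|z\|<2Q\}$, consider the smoothed count
\[
F_S(g):=\sum_{\gamma\in\Gamma}\frac{|gS\cap\gamma D|}{|D|}=\int_S\Psi(gz)\,dz,
\qquad\text{where}\quad \Psi:=\frac1{|D|}\sum_{\gamma\in\Gamma}\one_{\gamma D}.
\]

\emph{Step 1: $F_S$ is close to its mean somewhere in $U$.}
On $\Gamma\backslash\bH$, the function $\Psi$ has integral $1$ and satisfies $0\le\Psi\ll\rho^{-2}$. So $\psi:=\Psi-1/V$ has mean zero and $\|\psi\|_2^2\ll\rho^{-2}$. Expanding the square and applying Lemma \ref{lem:decay},
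\[
\int_{\Gamma\backslash G}\Big(F_S(g)-\frac{|S|}V\Big)^2dg
\ll\rho^{-2}\int_S\int_Se^{-\kappa d(z,w)/2}\,dz\,dw.
\]
If $z$ and $w$ have polar coordinates $(t,\theta)$ and $(t',\theta')$, the law of cosines gives
\[
e^{d(z,w)}\ge\cosh d(z,w)\ge\cosh(t+t')\sin^2\tfrac{\theta-\theta'}2.
\]
As $\kappa<1$, the angular integrals converge, and the double integral is
\[
\ll\Big(\int_0^{2\log 2Q}e^{(1-\kappa/2)t}\,dt\Big)^2\ll Q^{4-2\kappa}.
\]
Restricting the $g$-integral to $U$, we find some $g\in U$, depending on $S$, with
\begin{equation}\label{eq:goodg}
F_S(g)=\frac{|S|}V+O\big(\rho^{-5/2}Q^{2-\kappa}\big).
\end{equation}

\emph{Step 2: any point of $U$ will do.}
There is an absolute constant $c$ such that, if $g\in U$, $t(w)\ge1$ and $d(gz,w)<\rho$, then
\[
|t(z)-t(w)|\le c\rho,\qquad |\theta(z)-\theta(w)|\le c\rho.
\]
The first bound follows from the triangle inequality and $d(\omega,g\omega)\ll\rho$. For the second, use the unit disc model centered at $\omega$, in which $\theta$ is the argument. There $g$ moves every point by a Euclidean distance $O(\rho)$, since $G$ acts smoothly on the closed disc. Thus $|z-w|\ll\rho$, while $|w|\ge\tanh\frac12$.

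Accordingly, let $S^\pm:=S_Q(h^\pm)$, where
\[
h^+(\theta):=e^{c\rho}\max_{|\theta'-\theta|\le c\rho}h(\theta'),\qquad
h^-(\theta):=e^{-c\rho}\min_{|\theta'-\theta|\le c\rho}h(\theta').
\]
Since $\log\cosh$ is $1$-Lipschitz, the points $z,w$ above satisfy
$\one_{S^-}(z)\le\one_{S_Q(h)}(w)\le\one_{S^+}(z)$.
Take $w=\gamma\omega$, average over $z\in g^{-1}\gamma D$, and sum over $\gamma$. Only $O(1)$ elements have $t(\gamma\omega)<1$, so
\begin{equation}\label{eq:sandwich}
F_{S^-}(g)-O(1)\le P_Q(h)\le F_{S^+}(g)+O(1)\qquad\text{for every }g\in U.
\end{equation}

The oscillation of $h$ on $[\theta-c\rho,\theta+c\rho]$ is at most its variation there, and by Fubini's theorem the integral of that variation over $\theta$ is at most $12c\rho$. Hence
\[
|S^\pm|=\frac{Q^2}2\int_0^{2\pi}h^\pm\,d\theta+O(1)
=\frac{Q^2}2\int_0^{2\pi}h\,d\theta+O(\rho Q^2).
\]
On each side of \eqref{eq:sandwich}, choose $g$ as in \eqref{eq:goodg}. The proposition follows, because $\rho Q^2=\rho^{-5/2}Q^{2-\kappa}=Q^{2-2\kappa/7}$.
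\end{proof}

\section{Bounding the Remainder}\label{sec:error}

\begin{proof}[Proof of Proposition \ref{prop:error}]
The sum $\cE_{Q,T}$ counts pairs $(\gamma,\gamma')$ with
\[
\|\gamma\|,\|\gamma'\|<Q,\qquad |\theta_\gamma-\theta_{\gamma'}|<2\xi/Q^2,\qquad
\|\gamma^{-1}\gamma'\|\ge T.
\]
By symmetry it suffices to count those with $t':=\ell(\gamma')\le t:=\ell(\gamma)$. Note that $e^t<Q^2$. Let $L$ be the geodesic segment of length $2\log Q$ that leaves $\omega$ in the direction $\theta_{\gamma'}$; it contains $\gamma'\omega$. The point $\gamma\omega$ is joined to the point of $L$ at distance $t$ from $\omega$ by a circular arc of length at most $2\xi Q^{-2}\sinh t\le\xi$.

It follows that $d(\gamma\omega,\gamma'\omega)\le\xi+t-t'$, so $T^2\le2e^{\xi+t-t'}\ll_\xi Q^2/\|\gamma'\|^2$. By \eqref{eq:crude}, there are $O_\xi(Q^2/T^2)$ choices for $\gamma'$. Once $\gamma'$ is chosen, $\gamma\omega$ lies within distance $\xi$ of $L$. This neighborhood is covered by $O_\xi(\log Q)$ unit discs, which leaves $O_\xi(\log Q)$ choices for $\gamma$.
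\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

Fix $\xi>0$, let $Q$ be large, and put $T=Q^{\kappa/14}$. Suppose that $M\in\Gamma$, $M\notin K$ and $\|M\|<T$. In Proposition \ref{prop:star} we then have $\eta\le4T^4/Q^2\le Q^{-2\kappa/7}$, and Proposition \ref{prop:count} applies to the four functions $a\pm\eta$, $b\pm\eta$. Together with Proposition \ref{prop:area}, this gives
\[
n_M=\frac{Q^2}{V}\int_0^\xi f_\zeta(\ell(M))\,d\zeta+O\big(Q^{2-2\kappa/7}\big),
\]
uniformly in $M$. By \eqref{eq:crude} there are $O(T^2)$ such $M$. We bound the other terms of \eqref{eq:sumM} by Proposition \ref{prop:error}, and complete the sum of main terms using \eqref{eq:ftail} and $f_\zeta(0)=0$. The result is
\[
\cN_Q\Big(\frac\xi V\Big)=\frac{Q^2}{2V}\int_0^\xi\sum_{M\in\Gamma}f_\zeta(\ell(M))\,d\zeta
+O_\xi\Big(T^2Q^{2-2\kappa/7}+\frac{Q^2\log Q}{T^2}\Big).
\]
The error is $O_\xi(Q^{2-\kappa/7}\log Q)$. Hence the limit $R_2$ exists, \eqref{eq:rate} holds, and
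\[
R_2\Big(\frac\xi V\Big)=\frac1{2\pi}\int_0^\xi\sum_{M\in\Gamma}f_\zeta(\ell(M))\,d\zeta.
\]
By Lemma \ref{lem:f}, the integrand is a locally uniformly convergent series of continuous functions of $\zeta>0$. So $R_2$ is continuously differentiable, and differentiating gives \eqref{eq:g2}. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

Here, and only here, we quote Selberg's estimate for the hyperbolic circle problem \cite[Theorem 12.1]{Iw}: for $X\ge2$,
\[
N(X):=\#\{M\in\Gamma:\|M\|^2<X\}=\frac{\pi X}V+O(X^\beta),
\qquad \beta:=\max\big(\tfrac23,\tfrac12+\Theta\big).
\]
Inserting \eqref{eq:fint} into \eqref{eq:g2}, with $2A=\|M\|^2$, we obtain
\[
g_2\Big(\frac\xi V\Big)=\frac V{\pi\xi^2}\int_1^\infty
\bigg[N\Big(y+\frac{1+\xi^2}y\Big)-N\Big(y+\frac1y\Big)\bigg]\frac{dy}y.
\]
Let $\xi\ge1$ and $Y=\xi^2+3$. The range $y>Y$ involves only $M$ with $\|M\|^2>Y$, so it contributes $O(\xi^{-2})$ by \eqref{eq:ftail}. For $y\le Y$ we write the bracket as $\pi\xi^2/(Vy)+O\big(y^\beta+(\xi^2/y)^\beta\big)$. Therefore
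\[
g_2\Big(\frac\xi V\Big)=\int_1^Y\frac{dy}{y^2}+O\big(\xi^{2\beta-2}\big)
=1+O\big(\xi^{2\beta-2}\big),
\]
and $2-2\beta=\min(\frac23,\kappa)$. \qed

\begin{thebibliography}{BPPZ}

\bibitem[BPPZ]{BPPZ}
F.~P. Boca, V.~Pa\c{s}ol, A.~A. Popa and A.~Zaharescu,
\emph{Pair correlation of angles between reciprocal geodesics on the modular surface},
Algebra Number Theory \textbf{8} (2014), 999--1035.

\bibitem[BPZ]{BPZ}
F.~P. Boca, A.~A. Popa and A.~Zaharescu,
\emph{Pair correlation of hyperbolic lattice angles},
Int. J. Number Theory \textbf{10} (2014), 1955--1989.

\bibitem[Go]{Good}
A.~Good, \emph{Local analysis of Selberg's trace formula},
Lecture Notes in Math. 1040, Springer, 1983.

\bibitem[GN]{GN}
A.~Gorodnik and A.~Nevo, \emph{Counting lattice points},
J. Reine Angew. Math. \textbf{663} (2012), 127--176.

\bibitem[Iw]{Iw}
H.~Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed.,
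Grad. Stud. Math. 53, Amer. Math. Soc., 2002.

\bibitem[KK]{KK}
D.~Kelmer and A.~Kontorovich,
\emph{On the pair correlation density for hyperbolic angles},
Duke Math. J. \textbf{164} (2015), 473--509.

\bibitem[Kr]{Kr}
N.~Krishnan, \emph{Effective statistics for quadratic congruences},
arXiv:2612.12934 (2026).

\bibitem[MV]{MV}
J.~Marklof and I.~Vinogradov, \emph{Directions in hyperbolic lattices},
J. Reine Angew. Math. \textbf{740} (2018), 161--186.

\bibitem[Ni]{Nicholls}
P.~Nicholls, \emph{A lattice point problem in hyperbolic space},
Michigan Math. J. \textbf{30} (1983), 273--287.

\bibitem[RS]{RS}
M.~S. Risager and A.~S\"odergren,
\emph{Angles in hyperbolic lattices: the pair correlation density},
Trans. Amer. Math. Soc. \textbf{369} (2017), 2807--2841.

\bibitem[RT]{RT}
M.~S. Risager and J.~L. Truelsen,
\emph{Distribution of angles in hyperbolic lattices}, arXiv:0803.1584.

\end{thebibliography}

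\end{document}
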